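\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\def\dd{{\rm d}}
\def\Ric{{\rm Ric}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title[Singular and regular borders]{Singular and regular borders of the regions where a Killing vector is timelike}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small In 2009 Antoci and Liebscher, following Kretschmann's view that the physically relevant group of a spacetime is its Killing group, examined the borders at which a Killing vector ceases to be timelike. In the Schwarzschild, Kerr--Newman and boost-rotation symmetric solutions they found that the acceleration of the Killing orbits diverges there, and they called these borders singular.

Examples cannot tell whether this behaviour is a rule. Nor can the familiar relation between acceleration and surface gravity, which presupposes that the border is a horizon and gives no answer when the surface gravity vanishes.

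Here the question is treated for smooth metrics, with one Killing vector and with no smoothness assumed for the border. In any dimension, and without field equations, the acceleration can stay bounded only at a degenerate Killing horizon. For analytic metrics we obtain a necessary and sufficient condition. In vacuum every spatially compact border is singular, at a rate for which Schwarzschild's solution is the borderline case. In four-dimensional Einstein--Maxwell theory a compact connected border has bounded acceleration if and only if it is an extremal Kerr--Newman horizon whose specific angular momentum is less than half its mass. Finally, no worldline can hover near a nondegenerate horizon with asymptotically less acceleration than the Killing orbits.}

\section{Introduction}\label{intro}

Kretschmann \cite{Kre} located the physical content of a relativity postulate in the invariance group of the metric. Starting from this idea, Antoci and Liebscher \cite{AL}, and earlier the same authors with Mihich \cite{ALM}, studied the norm $\alpha$ of the four-acceleration of timelike Killing orbits. The main result of \cite{AL} is that in several classical solutions $\alpha$ diverges at the border of the region where the orbits are timelike. It is concluded there that such a divergence may accompany a change in the character of the Killing group. It is also remarked that one ought to examine all worldlines near the border, a task that is then set aside.

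MacCallum \cite{Mac} had objected that this divergence is not a singularity of spacetime. We agree: our metrics are smooth, and ``singular'' will refer only to the function $\alpha$. He argued from the flat approximation that the divergence is to be expected at regular horizons, and that it should extend to curves other than Killing orbits. On a Killing horizon it is indeed textbook material that $\alpha$ times the norm of the Killing vector tends to the surface gravity \cite{Wald}. It is also well known that $\alpha$ stays finite at the extreme Reissner--Nordstr\"om horizon. The acceleration near horizons, extreme ones included, is discussed further in \cite{Koga} and, for the Kerr solution, in \cite{Maj}.

These works start from a given solution or a given horizon. We start from an arbitrary border, about which only the behaviour of $\alpha$ is known, and deduce what the border must be. Section \ref{local} does this locally. Sections \ref{vac} and \ref{em} add the vacuum and the Einstein--Maxwell equations, and Section \ref{hover} treats arbitrary worldlines. In Section \ref{list} the solutions of \cite{AL} are assessed again. The divergence stated there for the Kerr--Newman family turns out to fail for some of its extremal members.

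\section{Finding the regular borders without field equations}\label{local}

Let $g$ be a smooth metric of signature $(-,+,\dots,+)$ in dimension $n\ge3$, let $\xi$ be a Killing vector, and put $V=-g(\xi,\xi)$. Let $U$ be a union of components of $\{V>0\}$. Its \emph{border} $B=\partial U$ is closed and has no interior, and $V=0$ on it. In $U$ we set
\begin{equation}
N=\sqrt V,\qquad u=\xi/N,\qquad a=\nabla_uu=\nabla\log N,\qquad \alpha=g(a,a)^{1/2}.
\end{equation}
We call $B$ \emph{regular} at $p\in B$ if $\alpha$ is bounded in the part of $U$ near $p$, and \emph{singular} at $p$ otherwise. In $U$ the vectors orthogonal to $\xi$, among them $a$, are spacelike. Hence
\begin{equation}\label{basic}
|X(\log N)|\le\alpha\,g(X,X)^{1/2}\qquad\text{whenever } g(X,\xi)=0 .
\end{equation}

A Killing horizon is a null hypersurface to which $\xi\neq0$ is normal. It is degenerate if $\dd V=0$ on it. Near a horizon we use the coordinates $(v,r,x^a)$, the one-form $h$ and the metric $\gamma$ of Appendix \ref{A}. We write $\ell$ for the distance from $B$ in any auxiliary Riemannian metric.

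\begin{theorem}\label{T1}
Let $p\in B$.
\begin{itemize}
\item[(a)] If $\xi(p)=0$, then $B$ is singular at $p$.
\item[(b)] If $\xi(p)\ne0$ and $\alpha=o(1/\ell)$ as $\ell\to0$ in the part of $U$ near $p$, then near $p$ the border is a disjoint union of Killing horizons.
\item[(c)] If $B$ is regular at $p$, then $p$ lies on a degenerate Killing horizon $H\subset B$. Either $V$ vanishes to infinite order at all points of $H$ near $p$, or
\begin{equation}\label{crit}
V=r^kW,\qquad k\ge2,\qquad W\text{ smooth},\qquad W(p)\neq0 .
\end{equation}
\item[(d)] If $p$ lies on a Killing horizon $H$ and \eqref{crit} holds, then $B$ is regular at $p$. Moreover $\alpha^2$ extends smoothly across $H$, where it equals
\begin{equation}\label{limit}
\delta_{k2}\,W+\tfrac14\big|\,kh-\dd\log|W|\,\big|_\gamma^2 .
\end{equation}
\end{itemize}
\end{theorem}

Thus \eqref{crit} is necessary and sufficient for regularity whenever $V$ does not vanish to infinite order at $p$, and in particular for analytic metrics.\footnote{For a hypersurface-orthogonal $\xi$, the Vishveshwara--Carter lemma shows that the border consists of horizons; see \cite{CCH}. In (b) a growth condition on $\alpha$ takes the place of hypersurface orthogonality.}

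To prove (a), suppose that $\alpha$ is bounded near $p$, and join a nearby point of $U$ to $p$ by a short geodesic. The product of its tangent with $\xi$ is constant and vanishes at $p$. The tangent also has constant norm. By \eqref{basic}, $\log N$ is then Lipschitz along the geodesic up to its first exit from $U$. This is impossible, because $N$ tends to zero there.

For (b) we use Bony's invariance theorem \cite{Bony}. Let $C$ be a closed subset of a coordinate domain and $X$ a Lipschitz vector field. Suppose that, whenever an open Euclidean ball disjoint from $C$ touches $C$ at a point, $X$ is tangent to the ball at that point. Then every integral curve of $X$ that meets $C$ lies in $C$.

Take for $C$ the complement of $U$, and for $X$ any smooth field orthogonal to $\xi$. If tangency failed at a point of contact, an integral curve of $X$ or $-X$ would enter the ball from that point at $s=0$, with $\ell\ge cs$ for some $c>0$. By \eqref{basic} we would have $|\dd\log N/\dd s|=o(1/s)$, hence $N\ge s^{1/4}$ for small $s$. But $V$ is smooth, so $N=O(s^{1/2})$. Therefore \emph{the local flow of every field orthogonal to $\xi$ preserves $U$ and $B$}.

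Choose a frame $X_1,\dots,X_{n-1}$ of $\xi^\perp$ near $p$, with flows $\phi^i$, and a curve $c(\tau)$ through $p$ transverse to $\xi^\perp$. The map
\[
(s_1,\dots,s_{n-1},\tau)\longmapsto\phi^1_{s_1}\circ\dots\circ\phi^{n-1}_{s_{n-1}}(c(\tau))
\]
defines a chart in which membership of $U$ or of $B$ depends only on $\tau$. So $B$ is the product of a cube with a closed set $T$ of values of $\tau$, and $T$ contains no interval. An integral curve of $X_i$ that starts in $B$ stays in $B$, so $\tau$ is constant along it. Each slice $\tau=\tau_0\in T$ therefore has tangent space $\xi^\perp$. Since $\xi$ is null there, the slice is a Killing horizon. This proves (b).

If $B$ is regular at $p$, then (a) and (b) give a horizon $H\subset B$ through $p$. Let $x$ range over a small coordinate ball, and suppose that $V$ does not vanish to infinite order all over the corresponding part of $H$. Then there are a least $k\ge1$ and a point $x_*$ such that $V=r^kW$ and $W(0,x_*)\ne0$.

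Take points $p_j\in U$ tending to $p$. From each of them, move $x$ along the straight segment to $x_*$, keeping $v$ fixed and solving $\dot r=-r\,h(\dot x)$. These curves are orthogonal to $\xi$ and have bounded length. Along them $r$ changes by a factor bounded above and below, uniformly in $j$. By \eqref{basic} they stay in $U$, and the same bound holds for $V$. Hence it holds for $W$, and in the limit $|W(p)|\ge c\,|W(0,x_*)|>0$.

Now insert $V=r^kW$ in \eqref{grad}. With a prime for $\partial_r$, we get
\begin{equation}\label{alpha}
\alpha^2=r^{k-2}\,\frac{(kW+rW')^2}{4W}
+\frac14\Big|\frac{\dd_xW}{W}-kh-\frac{rW'}{W}\,h\Big|_\gamma^2 .
\end{equation}
For $k=1$ this is unbounded in $U$ near $p$. So either $k\geq2$ or $V$ vanishes to infinite order, and in both cases $H$ is degenerate. This proves (c). For $k\ge2$ and $W(p)\ne0$ the right-hand side of \eqref{alpha} is smooth and reduces to \eqref{limit} at $r=0$. This proves (d).

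\section{Applying the vacuum equations to compact borders}\label{vac}

From now on we work in an open set of the form $\mathbb R\times\Sigma$ on which $\xi=\partial_t$. We call the border \emph{compact} if in this set $B=\mathbb R\times B_0$, with $B_0$ compact and nonempty. No smoothness of $B_0$ is assumed. The future horizon of a black hole, with its generator as $\xi$, is an example. We use the same letter for $U$ and for its projection to $\Sigma$, and we write the spacetime volume element as $\dd t\,\dd\mu$.

\begin{theorem}\label{T2}
Let the border be compact, let $\mathcal K\subset\Sigma$ be a compact neighbourhood of $B_0$, and suppose that $\Ric(\xi,\xi)\le0$ on $\mathcal K\cap U$. Then the limit
\begin{equation}\label{rate}
\Phi_0=\lim_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}
\int_{\mathcal K\cap U\cap\{N>\varepsilon\}}\alpha^2\,\dd\mu
\end{equation}
exists, and $0<\Phi_0\le\infty$. In particular $\alpha$ is not square integrable, and $B$ has a singular point.
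\end{theorem}

The hypothesis holds in vacuum in every dimension, also with a cosmological constant $\Lambda\geq0$. The argument uses Whittaker's form of Gauss's theorem \cite{Whi}, applied to $a$ rather than to the force $Na$.

The Killing congruence has neither expansion nor shear. If $\omega_{ij}$ is its vorticity, Raychaudhuri's equation gives
\begin{equation}\label{ray}
\nabla_ia^i=\Ric(u,u)-\omega_{ij}\omega^{ij}\le0 .
\end{equation}
The field $a$ projects to a field $\bar a$ on $\Sigma\cap U$ whose divergence with respect to $\mu$ is \eqref{ray}.

The compact set $\partial\mathcal K\cap\overline U$ does not meet $B_0$, so $N>\varepsilon_0$ on it for some $\varepsilon_0>0$. For $0<\varepsilon_1<\varepsilon_2\le\varepsilon_0$ the slabs $\varepsilon_1\le N\le\varepsilon_2$ of $\mathcal K\cap U$ are then compact and lie in the interior of $\mathcal K$. For a regular value $s<\varepsilon_0$, let $\Phi(s)$ be the flux of $\bar a$ through the level set $N=s$, in the direction of increasing $N$.

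All sufficiently small positive values are taken by $N$, as one sees along a short path from $U$ to $B_0$. On a regular level set $\bar a(N)=N\alpha^2>0$. Hence $\Phi(s)>0$ for small regular $s$. By \eqref{ray}, $\Phi$ is a nonincreasing function of $s$, so it has a limit in $(0,\infty]$ as $s\to0$. Sard's theorem and the coarea formula give
\[
\int_{\varepsilon<N<\varepsilon_0}\alpha^2\,\dd\mu=\int_\varepsilon^{\varepsilon_0}\Phi(s)\,\frac{\dd s}{s},
\]
and \eqref{rate} follows.

The logarithmic rate cannot be improved. At a nondegenerate horizon with $V=2\kappa r+O(r^2)$, formula \eqref{alpha} gives $\alpha^2=\kappa/2r+O(1)$. Then $\Phi_0=\oint\kappa\,\dd A$, which equals $4\pi m$ for Schwarzschild's solution, and every positive power of $\alpha$ lower than the second is integrable.

\section{The regular borders of Einstein--Maxwell theory}\label{em}

Let spacetime be four-dimensional and oriented. Let $F$ be a smooth source-free Maxwell field with $\mathcal L_\xi F=0$, and let
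\begin{equation}\label{EM}
R_{ij}=F_{ik}F_j{}^k+{*F}_{ik}\,{*F}_j{}^k .
\end{equation}
Now $\Ric(\xi,\xi)\ge0$ in $U$, and regular compact borders exist.

Consider first the extremal Kerr--Newman solution. As in \cite{AL}, $J$ denotes the angular momentum per unit mass. Then $M^2=J^2+Q^2$, where $Q^2$ includes any magnetic charge. Let $R$ be the Boyer--Lindquist radius, and put $\varrho^2=R^2+J^2\cos^2\vartheta$ and $\varrho_0^2=M^2+J^2\cos^2\vartheta$. For the generator $\xi=\partial_t+J(M^2+J^2)^{-1}\partial_\varphi$ of the horizon one finds
\begin{equation}\label{KN}
V=(R-M)^2\,\frac{\varrho_0^4-J^2(R+M)^2\sin^2\vartheta}{(M^2+J^2)^2\varrho^2}.
\end{equation}
Thus $V=r^2W$, and on the horizon $W$ is a positive multiple of
\begin{equation}
\Pi(\vartheta)=\varrho_0^{-2}\big(\varrho_0^4-4M^2J^2\sin^2\vartheta\big).
\end{equation}
This function is always positive at the poles. It is positive everywhere exactly when $2|J|<M$.\footnote{This threshold is known as the condition for the generator to be timelike just outside the extremal horizon; see \cite{AHMR,ABR}.} Since $g^{RR}=(R-M)^2/\varrho^2$ and $g^{\vartheta\vartheta}=1/\varrho^2$, wherever $\Pi>0$ we have, as $R\to M$,
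\begin{equation}\label{KNlim}
\alpha^2\longrightarrow\frac1{\varrho_0^2}\Big[1+\frac14\Big(\frac{\dd\log\Pi}{\dd\vartheta}\Big)^2\Big].
\end{equation}
These horizons are the only regular compact borders of the theory.

\begin{theorem}\label{T3}
In a smooth solution of the Einstein--Maxwell equations as above, a compact connected border is regular at all its points if and only if it is a smooth degenerate Killing horizon, with spherical sections, that carries the near-horizon geometry of an extremal Kerr--Newman solution with
\begin{equation}
2|J|<M,\qquad\text{equivalently}\qquad 3J^2<Q^2 .
\end{equation}
In that case $\xi$ is timelike on both sides of the border, and $\alpha^2$ has the limit \eqref{KNlim}.
\end{theorem}

We need two published facts. First \cite{KL}, on a section of a degenerate horizon, with Gaussian curvature $K$ and with $V=r^2W$, the field equations imply
\begin{equation}\label{NH}
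K\gamma_{ab}=\tfrac12h_ah_b-\nabla_{(a}h_{b)}+q^2\gamma_{ab},\qquad
W=q^2+\tfrac12\nabla_ah^a-\tfrac12|h|^2 .
\end{equation}
Here $q^2=F(\partial_v,\partial_r)^2+{*F}(\partial_v,\partial_r)^2$.

Second, every solution of \eqref{NH} and of the horizon Maxwell equation on a sphere is that of an extremal Kerr--Newman horizon. When $h$ is not a gradient, this is the theorem of Colling, Katona and Lucietti \cite{CKL}, which builds on the axisymmetric result \cite{LP}. When $h$ is a gradient, it vanishes and the horizon is that of the extreme Reissner--Nordstr\"om solution \cite{CT}.

By \eqref{NH}, the values of $W$ and of \eqref{limit} on the horizon depend only on the near-horizon geometry. The ``if'' part and the limit \eqref{KNlim} therefore follow from Theorem \ref{T1}(d).

Assume conversely that $B$ is regular. The classification cannot be used yet, because Theorem \ref{T1} allows infinitely many noncompact horizons that accumulate on one another.\footnote{The same difficulty is known for static black holes under the name of non-embedded prehorizons \cite{CCH}. Mars and Reiris \cite{MR} dealt with it for asymptotically flat static data. The argument below needs neither staticity nor an asymptotic region. Adding up the widths of gaps is a classical device of foliation theory that goes back to Denjoy. The use of \eqref{NH} as a Bakry--\'Emery curvature bound is taken from \cite{KWW}.} We first find a compact one.

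\subsection*{The width of $U$}
Let $\eta$ be the pullback of $\xi^\flat$ to $\Sigma$. Along $B_0$ the vector $\xi$ is null and transverse to $\Sigma$. Hence $\eta\neq0$ there, and $g$ is positive definite on $\ker\eta$. The construction used for Theorem \ref{T1}(b) applies on $\Sigma$ with a frame of $\ker\eta$. It shows that $B_0$ is locally the product of a disc and a closed set without interior, and that curves tangent to $\ker\eta$ preserve $U$ and $B_0$. The discs join into connected surfaces, the \emph{leaves}, each of which is a section of a degenerate horizon. Since $B_0$ is compact, the leaves are complete, and their unit discs have area bounded below by a positive constant.

Choose a vector field $Y$ near $B_0$ with $\eta(Y)=1$, and denote its flow by $Y_\tau$. Follow an orbit of $Y$ or $-Y$ from a suitable point of $U$ until it first meets $B_0$, and let $L$ be the leaf reached. Changing the signs of $\xi$ and $Y$ if necessary, we may assume that $Y$ points into $U$ there. By the product structure it then does so all along $L$.

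Fix a small $\delta>0$. For $x\in L$, let $w(x)>0$ be the smaller of $\delta$ and the first positive time at which $Y_\tau(x)$ meets $B_0$. The segments $\{Y_\tau(x):0<\tau<w(x)\}$ are pairwise disjoint and lie in a fixed compact set. The Jacobian of $(x,\tau)\mapsto Y_\tau(x)$ is bounded below. Therefore
\begin{equation}\label{vol}
\int_Lw\,\dd A<\infty .
\end{equation}

On a degenerate horizon \eqref{GNC} gives $\dd\xi^\flat=\xi^\flat\wedge h$, so $\dd\eta(Y,\cdot)=h$ on $L$. Hence the map $(x,\tau)\mapsto Y_\tau(x)$ pulls $\eta$ back to $\dd\tau+\tau h+O(\tau^2)$, uniformly on $L$. Curves annihilated by this form preserve $B_0$, and they preserve the order of the points on the segments. It follows that
\begin{equation}\label{width}
\dd\log w=-h+O(w)\qquad\text{wherever } w<\delta .
\end{equation}
In particular $\log w$ is uniformly Lipschitz on $L$.

\subsection*{The leaf $L$ is compact}
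Otherwise $L$ contains a minimizing geodesic ray $c(s)$, $s\ge0$, of unit speed. The unit discs centred at the points $c(3j)$ are disjoint. By \eqref{vol} and the Lipschitz bound,
\begin{equation}\label{wint}
\int_0^\infty w(c(s))\,\dd s<\infty,\qquad w(c(s))\to0 .
\end{equation}

Put $y=h(\dot c)$. Contracting \eqref{NH} twice with $\dot c$ gives $K\ge\frac12y^2-\dot y$. Since the ray minimizes length, $\int(\dot f^2-Kf^2)\,\dd s\ge0$ for every Lipschitz function $f$ of compact support with $f(0)=0$. An integration by parts yields
\begin{equation}\label{index}
\int\big(\dot f^2-\tfrac12y^2f^2-2yf\dot f\big)\,\dd s\ge0 .
\end{equation}
Take $f=s$ on $[0,1]$, $f=\sqrt s$ on $[1,b]$, and $f=(2b-s)/\sqrt b$ on $[b,2b]$. On the two outer intervals the integrand is at most $3\dot f^2$, so each contributes at most $3$. On the middle interval it is at most $1/(4s)-y$. Hence
\[
\int_1^by\,\dd s\le\tfrac14\log b+6 .
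\]
The error term in \eqref{width} is integrable along the ray, by \eqref{wint}. We obtain $w(c(b))\ge c_0\,b^{-1/4}$ for large $b$, with $c_0>0$. This contradicts \eqref{wint}.

\subsection*{Identification of the border}
Thus $L$ is a closed surface, orientable because $\Sigma$ is orientable and $Y$ is transverse to $L$. The hypersurface $\mathbb R\times L$ is a degenerate horizon, and $U$ contains a collar $0<r<r_0$ of it.

The lemma of Appendix \ref{B} shows that $q$ cannot vanish identically on $L$. The integrated trace of \eqref{NH} then gives
\[
4\pi\chi(L)=\oint_L\big(\tfrac12|h|^2+2q^2\big)\,\dd A>0 .
\]
So $L$ is a sphere, and it carries an extremal Kerr--Newman geometry.

Write $V=r^2W$. The subset of $L$ where $W>0$ is open and contains the poles. It is also closed. Indeed, at a limit point $p$ of this subset, Theorem \ref{T1}(c) leaves only the case $k=2$, with $W(p)\neq0$. Hence $W>0$ on all of $L$, which means $2|J|<M$. Finally, $V>0$ on both sides of $L$, so $L$ is open and closed in $B_0$. Since $B_0$ is connected, $B_0=L$. This completes the proof of Theorem \ref{T3}.

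\section{The singular border and arbitrary worldlines}\label{hover}

One may ask whether the divergence is an accident of the choice of Killing orbits.\footnote{For the extremization of the acceleration among stationary observers, see Page \cite{Page}. The worldlines considered here are not assumed stationary.} Let $\mathbb R\times S$ be a Killing horizon with $S$ compact. Consider all timelike $C^2$ worldlines that are defined for every proper time $s\ge0$ and remain in $0<r\le\varepsilon$. No bound is placed on their velocity. Let $\mathcal A(\varepsilon)$ be the infimum, over these worldlines, of the supremum of the proper acceleration.

\begin{theorem}\label{T4}
If $V=2\kappa(x)r+O(r^2)$ with $\kappa_0=\min\kappa>0$, then
\begin{equation}\label{hov}
\mathcal A(\varepsilon)=\sqrt{\frac{\kappa_0}{2\varepsilon}}\;\big(1+O(\sqrt\varepsilon)\big).
\end{equation}
If instead $V=r^2W$, with $W>0$ at some point of $S$, then $\mathcal A(\varepsilon)$ stays bounded as $\varepsilon\to0$.
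\end{theorem}

The second assertion and the upper bound in \eqref{hov} follow by applying \eqref{alpha} to a Killing orbit at $r=\varepsilon$.

For the lower bound, let $z(s)=(v,r,x)$ be a worldline whose acceleration is at most $A$. Put $\lambda^2=1+|\dot x|_\gamma^2$ and $\tau=|\dot r|+\sqrt r$, and consider instants at which $\tau$ is small. All constants below depend only on the metric. The normalization of $\dot z$ reads
\begin{equation}\label{norm}
V\dot v^2-2\dot v\big(\dot r+r\,h(\dot x)\big)=\lambda^2 .
\end{equation}
It implies $V|\dot v|\le2|\dot r+r\,h(\dot x)|+\sqrt V\lambda$, hence $r|\dot v|\le C\tau\lambda$.

From \eqref{GNC} we have $\nabla r=\xi+rZ$, where
\[
Z=\big(V/r+r|h|^2\big)\partial_r-h^a\partial_a,\qquad Z^\flat=(V/r)\,\dd v-h .
\]
Because $\xi$ is a Killing vector,
\[
\nabla^2r(\dot z,\dot z)=\dot r\,g(Z,\dot z)+\tfrac12r\,(\mathcal L_Zg)(\dot z,\dot z).
\]
The $vv$ component of $\mathcal L_Zg$ is $-Z(V)=-4\kappa^2+O(r)$, and the other components are bounded. Using the bound on $r|\dot v|$, and then \eqref{norm}, we find
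\[
\nabla^2r(\dot z,\dot z)=2\kappa\dot r\dot v-2\kappa^2r\dot v^2+O(\tau\lambda^2)=-\kappa\lambda^2+O(\tau\lambda^2).
\]
The acceleration is orthogonal to $\dot z$, and the part of $\nabla r$ orthogonal to $\dot z$ has squared norm $V+r^2|h|^2+\dot r^2$. Since $\lambda\ge1$, it follows that
\begin{equation}\label{rdd}
\ddot r\le-\kappa(1-C\tau)+A\big(2\kappa r+Cr^2+\dot r^2\big)^{1/2}.
\end{equation}

For $0<\sigma<1/\varepsilon$ the function $r(s)+\sigma(s-1/\sigma)^2$ has an interior minimum. At that instant $|\dot r|\le2\sqrt{\sigma\varepsilon}$ and $\ddot r\ge-2\sigma$. Let $\sigma\to0$ along a sequence for which the corresponding values of $\kappa$ converge to some $\kappa_*\ge\kappa_0$. Then \eqref{rdd} gives
\[
\kappa_*(1-C\sqrt\varepsilon)\le A\,(2\kappa_*\varepsilon+C\varepsilon^2)^{1/2},
\]
which is the required bound.

In Einstein--Maxwell theory $\kappa$ is constant on a connected Killing horizon, and every degenerate spherical horizon has $W>0$ at its poles. So, approaching from a side where $\xi$ is timelike, a spherical horizon forces unbounded acceleration on all hovering worldlines if and only if it is nondegenerate.

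\section{The assessment of the known solutions}\label{list}

The theorems give the following assessment of the solutions examined in \cite{AL}, and of two others that mark the limits of the results.
\begin{itemize}
\item The Schwarzschild and nonextremal Kerr--Newman horizons are singular at every point, bifurcation surfaces included. The same holds on the smooth nondegenerate horizons of the boost-rotation symmetric solutions. In the first two cases, Theorem \ref{T4} extends the divergence to all hovering worldlines.

\item Near a point where an ergosurface is timelike, $\alpha$ is not even $o(1/\ell)$. This follows from Theorem \ref{T1}(b).

\item The extremal Kerr--Newman horizon with $2|J|<M$ is regular everywhere. The divergence stated in \cite{AL} at $R=M+\sqrt{M^2-J^2-Q^2}$ therefore requires the square root to be nonzero.

\item For $2|J|\ge M$ the extremal horizon is regular where $\Pi>0$ and singular where $\Pi=0$. For the extremal Kerr solution the regular part is $\sin\vartheta<\sqrt3-1$. Thus Theorem \ref{T2} has no pointwise analogue.

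\item The vacuum metric $-V\dd t^2+\dd R^2/V+R^2\dd\Omega_{-1}^2$, with $V=R^2-1-2m/R$ and $\dd\Omega_{-1}^2$ a closed hyperbolic surface, has $\Lambda=-3$. For $m=-3^{-3/2}$ it has a compact horizon with $k=2$. So the sign condition in Theorem \ref{T2} cannot be dropped.

\item In the ultracold Reissner--Nordstr\"om--de Sitter solution \cite{Rom}, $V$ has a triple zero and $h=0$. There $\xi$ changes from timelike to spacelike, yet $\alpha\to0$ by \eqref{limit}. By Theorem \ref{T3}, no compact connected border of Einstein--Maxwell theory with $\Lambda=0$ can behave in this way.
\end{itemize}

\section{Conclusion}

The divergence found by Antoci and Liebscher is the rule for an arbitrary smooth metric, and it can fail only on degenerate Killing horizons. In vacuum it occurs somewhere on every compact border. In Einstein--Maxwell theory the only compact connected exceptions are the extremal Kerr--Newman horizons with $2|J|<M$, across which $\xi$ remains timelike. In that theory, therefore, a compact connected border across which $\xi$ becomes spacelike always has a singular point.

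At a nondegenerate horizon the divergence does not depend on singling out the Killing orbits. To leading order they are the least accelerated of all the worldlines that remain close to the horizon.

\appendix
\section{Gaussian null coordinates}\label{A}

Near a spacelike section $S$ of a Killing horizon there are coordinates \cite{MI,KL} in which $\xi=\partial_v$, the horizon is $r=0$, and
\begin{equation}\label{GNC}
g=-V\dd v^2+2\,\dd v\,(\dd r+\beta)+\gamma_{ab}\,\dd x^a\dd x^b,\qquad\beta=rh=r\,h_a\dd x^a .
\end{equation}
The coefficients are smooth functions of $(r,x)$, and $V(0,x)=0$. Indices $a,b$ are raised with $\gamma$, and $\dd_x$ is the differential at fixed $r$ and $v$. Replacing $\xi$ by $-\xi$ reverses the signs of $v$ and $r$. One has
\[
\xi^\flat=-V\dd v+\dd r+\beta,\qquad\nabla v=\partial_r,\qquad
\nabla r=\partial_v+(V+|\beta|^2)\partial_r-\beta^a\partial_a .
\]
The vectors $\nu=\xi+\frac12V\partial_r$ and $\partial_r$ are null, with $g(\nu,\partial_r)=1$. Both are orthogonal to the vectors $D_a=\partial_a-\beta_a\partial_r$, and $g(D_a,D_b)=\gamma_{ab}$. Hence, for a function $f$ independent of $v$,
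\begin{equation}\label{grad}
g(\nabla f,\nabla f)=Vf'^2+\gamma^{ab}D_af\,D_bf .
\end{equation}

\section{Degenerate horizons without charge}\label{B}

\begin{lemma}
In the setting of Section \ref{em}, let $\mathbb R\times S$ be a degenerate Killing horizon, with $S$ closed and connected, on which $q\equiv0$. If $V\ge0$ for small $r>0$, then $V=0$ for small $r>0$.
\end{lemma}

The lemma covers the flat torus, where $V$ might vanish to infinite order and no Taylor expansion can decide its sign. We use conserved integrals instead.\footnote{The two-form $G$ below is the one used to derive Smarr's formula; see \cite{Heu}.}

Put $F_1=F$ and $F_2=*F$. The one-forms $\iota_\xi F_j$ are closed and annihilate $\xi$. On a Killing horizon $\Ric(\xi,\xi)=0$, so by \eqref{EM} they are proportional to $\xi^\flat$ there, and their pullbacks to the horizon vanish. In a collar of the horizon we can therefore write $\iota_\xi F_j=\dd\psi_j$, where $\psi_j$ is independent of $v$ and vanishes at $r=0$. The hypothesis $q=0$ says that $\psi_j'=O(r)$.

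For a Killing vector $\nabla_i(\dd\xi^\flat)^{ik}=-2R^k{}_l\xi^l$, while \eqref{EM} gives $\sum_j\nabla_i(\psi_jF_j^{ik})=-R^k{}_l\xi^l$. Hence $F_1$, $F_2$ and
\[
G=\dd\xi^\flat-2\psi_1F_1-2\psi_2F_2
\]
are all divergence free and independent of $v$. For any such two-form $P$, the integral of
\[
P^{rv}=P(\partial_v,\partial_r)+\beta^aP(\partial_r,\partial_a)
\]
over the section at fixed $r$ does not depend on $r$. In our three cases it vanishes at $r=0$. With $|\psi|^2=\psi_1^2+\psi_2^2$, we obtain
\begin{align}
\oint\psi_j'\,\dd A&=O\Big(\oint|\beta|\,\dd A\Big),\label{gauss}\\
\oint\big(V'+\beta^a\beta_a'-(|\psi|^2)'\big)\,\dd A&=O\Big(\oint|\psi|\,|\beta|\,\dd A\Big).\label{komar}
\end{align}

Introduce the nonnegative quantities
\[
\mathcal G=\oint\big(V+\tfrac12|\beta|^2\big)\,\dd A,\qquad
\mathcal P=\oint|\psi|^2\,\dd A,\qquad
\mathcal I=\int_0^r(\mathcal G+\mathcal P)\,\dd r .
\]
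The derivatives of $\gamma$ and of $\dd A$ are bounded, so \eqref{komar} gives $(\mathcal G-\mathcal P)'=O(\mathcal G+\mathcal P)$. Therefore
\begin{equation}\label{one}
\mathcal G\le\mathcal P+C\,\mathcal I .
\end{equation}
In the same way \eqref{gauss} gives $(\oint\psi_j\,\dd A)'=O(\sqrt{\mathcal G+\mathcal P})$, hence $(\oint\psi_j\,\dd A)^2\le Cr\,\mathcal I$.

It remains to control the oscillation of $\psi_j$ on the sections. On the plane spanned by the $D_a$, the form $\iota_\nu{*F}$ is $\iota_\nu F$ rotated by a right angle. Moreover $F_j(\nu,D_a)=\partial_a\psi_j-\beta_a\psi_j'+O(V)$. If $\star$ is the Hodge operator of $\gamma$ for the appropriate orientation, then
\[
\dd_x\psi_2-\star\,\dd_x\psi_1=O(V+r|\beta|).
\]
We square and integrate. The cross term is a multiple of $\oint\dd_x\psi_1\wedge\dd_x\psi_2=0$. Since $0\le V\le Cr^2$, we get
\[
\oint\big(|\dd_x\psi_1|^2+|\dd_x\psi_2|^2\big)\,\dd A\le Cr^2\mathcal G .
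\]
Poincar\'e's inequality on $S$ now yields
\begin{equation}\label{two}
\mathcal P\le Cr^2\mathcal G+C\,\mathcal I .
\end{equation}
For small $r$, \eqref{one} and \eqref{two} imply $\mathcal I'=\mathcal G+\mathcal P\le C\,\mathcal I$. Since $\mathcal I(0)=0$, Gr\"onwall's inequality gives $\mathcal I=0$. Hence $\mathcal G=0$ and $V=0$, as claimed.

\end{document}
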